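\documentclass[10pt]{amsart}

\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Averaging along Brownian sheet paths]
{An energy estimate and a short proof of the regularising properties of Brownian sheet paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G17}
\keywords{Brownian sheet, averaging operator, Davie type inequality}

\begin{document}

\begin{abstract}
We give a short proof of the modulus of continuity obtained by Bogso, Dieye and Menoukeu Pamen for averages of a bounded Borel function along the Brownian sheet. It needs a Davie type inequality only for smooth functions and only on average over the starting point. In this form the inequality is an energy estimate for the heat equation.
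\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main regularity theorem of Bogso, Dieye and Menoukeu Pamen \cite[Theorem 3.4]{BDM}. That theorem concerns the averaging operator
\begin{align}\label{eq:T}
T^W_I[b](s,x)=\int_I b(t,x+W_{s,t})\dd t,
\end{align}
where $W$ is an $\R^d$-valued Brownian sheet, $I\subset[0,1]$ is an interval and $b$ is bounded and Borel measurable. It says that almost surely, up to a logarithm and a factor $1/\sqrt s$, the function \eqref{eq:T} is Lipschitz in $x$ and $1/2$-H\"older in $s$. We restate it as Theorem \ref{theo:main} and prove it in full.

Such estimates originate in the work of Davie \cite{Da07} on path-by-path uniqueness. For a Brownian motion $B$ and a fixed $x$, Davie bounded all moments of $\int_0^1\{b(t,x+B_t)-b(t,B_t)\}\dd t$ by computations with heat kernels. Shaposhnikov \cite[Proposition 2.1 and Corollary 2.2]{Sh} found a shorter proof by time reversal, in which one estimates a forward It\^o integral, a backward It\^o integral and a singular drift term. L\^e \cite{Le} reduced the inequality to a second moment bound through a quantitative John--Nirenberg inequality; see also Anzeletti, L\^e and Ling \cite{ALL}. For Gaussian sheets, Bechtold, Harang and Kern \cite{BHK} studied the related question of the regularity of local times by multiparameter stochastic sewing.

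The proof in \cite{BDM}, which is the only proof of Theorem \ref{theo:main} that we know of, has three parts. First, a Davie type inequality is derived for each fixed pair of points from local time-space calculus, time reversal and the Barlow--Yor inequality. Next, chaining gives the theorem at dyadic points. Finally, since \eqref{eq:T} is not known in advance to be continuous, the remaining points are reached through a second chaining argument, for the time spent in small open sets, and Lusin's theorem \cite[Lemmas 3.9 and 3.10]{BDM}. This last method goes back to \cite{Da07} and is also used in \cite{Sh,Wr}. The results of \cite{Sh} or \cite{Le} could be used to shorten the first part. Here we avoid both the inequality at fixed points and the whole third part, thanks to two observations.

The first observation is that chaining with means over boxes requires only an inequality \emph{integrated over the starting point}. The Lebesgue measure is invariant under translations, so a translation of $b$ can then be moved onto the function against which $b$ is integrated. The required bound becomes an $L^2$ energy estimate, and no stochastic integral is involved.

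The second observation is that the conclusion of the theorem, together with a moment bound on its random constant, is preserved when $b_j\to b$ \emph{at every point}. This follows from dominated convergence and Fatou's lemma. Borel functions are generated from smooth ones by such limits, so only smooth $b$ have to be considered, and for these \eqref{eq:T} is obviously continuous.

The tools themselves are classical, and our contribution is this way of combining them. Bounding exponential moments by an $L^2$ estimate for the Feynman--Kac equation is standard in the theory of hydrodynamic limits \cite[Appendix 1]{KL}, and the exponential weight is borrowed from Davies' method for heat kernels \cite{Dv87}. Conditioning on the increment of the sheet in $s$ is taken from \cite[Proposition 3.1]{BDM}. Lemma \ref{lem:GRR} is a variant of the Garsia--Rodemich--Rumsey lemma \cite{GRR}, another form of which is applied to averaging operators in \cite{ALL,BLM}. All of these steps are proved below. Apart from basic analysis and probability, we quote only the following theorem of Lebesgue and Hausdorff \cite[Theorem 11.6]{Ke}:
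\begin{itemize}
\item[(LH)] If a class of real functions on a metric space contains the continuous functions and is closed under pointwise limits of sequences, then it contains all Borel functions.
\end{itemize}

Let us fix the setting.

\begin{defi}
A $d$-dimensional Brownian sheet on $(\Omega,\mathcal F,\Pb)$ is a continuous centred Gaussian process $W=(W_{s,t},(s,t)\in\R_+^2)$ in $\R^d$ whose components are independent, each with covariance $(s\wedge s')(t\wedge t')$.
\end{defi}

After removing a null set, we assume that every path of $W$ is continuous. The covariance shows that $W_{s,\cdot}/\sqrt s$ is a standard Brownian motion for $s>0$, and that it is independent of $W_{s',\cdot}-W_{s,\cdot}$ for $s'\geq s$.

We write $|\cdot|$ for the Euclidean norm of a vector and for the Lebesgue measure of a set, and $\|\cdot\|$ for the norm of $L^2(\R^d)$. For $z=(s,x)$ and $z'=(s',x')$ we use the metric
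\begin{align*}
\delta(z,z')=|x'-x|+\sqrt{|s'-s|}.
\end{align*}
Let $K=[-2,2]^d$ and $D=\,]0,2]\times K$. The set of Borel functions $b:[0,1]\times\R^d\to[-1,1]$ is denoted by $\mathcal B$, and $\mathcal B_0$ consists of its smooth, compactly supported elements. The constants $c,c_1,c_2,c_3$ depend only on $d$.

Section \ref{sec:energy} contains the energy estimate. In Section \ref{sec:reg} we deduce an integrated Davie type inequality and then prove the theorem and its corollaries.

\section{Exponential moments integrated over the space}\label{sec:energy}

In this section $s$ is fixed, and the path $W_{s,\cdot}$ is translated by a deterministic function.

\begin{prop}\label{prop:energy}
Let $b\in\mathcal B_0$, $s\in\,]0,2]$ and $\lambda\in\R$, and let $h:[0,1]\to\R^d$ be a bounded function with finitely many discontinuities. Then
\begin{multline}\label{eq:energy}
\int_K\E\Big[\exp\Big(\lambda\int_0^1\{b(t,x+W_{s,t}+h_t)-b(t,x+W_{s,t})\}\dd t\Big)\Big]\dd x\\
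\leq c_1\exp\Big(\frac{2\lambda^2}{s}\int_0^1|h_t|^2\dd t\Big).
\end{multline}
\end{prop}

\begin{proof}
Set $V(t,x)=\lambda\{b(t,x+h_t)-b(t,x)\}$ and
\begin{align*}
u(t,x)=\E\Big[\exp\int_t^1V(r,x+W_{s,r}-W_{s,t})\dd r\Big].
\end{align*}
Differentiation under the expectation shows that $u$ and all its derivatives in $x$ are bounded and continuous. Let $P_\tau=e^{\tau\Delta/2}$ be the heat semigroup. The identity $\exp(\int_t^1g)=1+\int_t^1g(r)\exp(\int_r^1g)\dd r$ and the independence of increments give $u(t,\cdot)=1+\int_t^1P_{s(r-t)}[(Vu)(r,\cdot)]\dd r$. Hence the Feynman--Kac equation
\begin{align}\label{eq:FK}
-\partial_tu=\frac s2\Delta u+Vu,\qquad u(1,\cdot)=1,
\end{align}
holds at every time at which $h$ is continuous.

Let $\phi(x)=e^{-|x|}$ and $v=\phi u$, so that $v(t,\cdot)\in H^1(\R^d)$. We have $\nabla u\cdot\nabla(\phi^2u)=|\nabla v|^2-u^2|\nabla\phi|^2$ and $|\nabla\phi|=\phi$ almost everywhere. An integration by parts therefore gives, at each time,
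\begin{align}\label{eq:lap}
\int_{\R^d}\phi^2u\,\Delta u\dd x=\|v\|^2-\|\nabla v\|^2.
\end{align}
In the potential term we move the translation from $b$ to $v^2$. Since $|b|\leq1$,
\begin{equation}\label{eq:pot}
\begin{split}
\int_{\R^d}Vv^2\dd x&=\lambda\int_{\R^d}b(t,x)\{v^2(t,x-h_t)-v^2(t,x)\}\dd x\\
&\leq|\lambda h_t|\int_{\R^d}|\nabla(v^2)|\dd x\leq2|\lambda h_t|\,\|v\|\,\|\nabla v\|.
\end{split}
\end{equation}
Multiply \eqref{eq:FK} by $2\phi^2u$, integrate in $x$, and use \eqref{eq:lap} and \eqref{eq:pot}. This yields
\begin{align*}
-\frac{\mathrm d}{\mathrm dt}\|v\|^2\leq s\|v\|^2-s\|\nabla v\|^2+4|\lambda h_t|\,\|v\|\,\|\nabla v\|
\leq\Big(s+\frac{4\lambda^2|h_t|^2}{s}\Big)\|v\|^2.
\end{align*}
As $v(1,\cdot)=\phi$ and $s\leq2$, Gronwall's lemma gives
\begin{align*}
\|v(0,\cdot)\|\leq e\,\|\phi\|\exp\Big(\frac{2\lambda^2}{s}\int_0^1|h_t|^2\dd t\Big).
\end{align*}
The left side of \eqref{eq:energy} equals $\int_Ku(0,x)\dd x\leq\|\mathbf 1_K/\phi\|\,\|v(0,\cdot)\|$, and the result follows.
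\end{proof}

\section{Regularity of averages along Brownian sheet paths}\label{sec:reg}

\subsection{An integrated Davie type inequality}

For a continuous function $F:D\to\R$, let
\begin{align*}
\Gamma(F)=\int_D\int_D\exp\Big(\frac{\sqrt{s\wedge s'}\,|F(z')-F(z)|}{\delta(z,z')}\Big)\dd z\dd z'.
\end{align*}
Note that $\Gamma(F)\geq|D|^2>e$.

\begin{prop}\label{prop:Davie}
Let $b\in\mathcal B_0$ and let $I\subset[0,1]$ be an interval of positive length. Then the random variable
\begin{align*}
\Gamma_I=\Gamma\Big(\frac{T^W_I[b]}{4\sqrt{|I|}}\Big)
\end{align*}
satisfies $\E[\Gamma_I]\leq c_2$.
\end{prop}

\begin{proof}
Fix $0<s<s'\leq2$ and $y\in\R^d$, and set
\begin{align*}
\delta=|y|+\sqrt{s'-s},\qquad\lambda=\frac{\sqrt s}{4\delta\sqrt{|I|}},\qquad h_t=\mathbf 1_I(t)\,(y+W_{s',t}-W_{s,t}).
\end{align*}
The process $h$ is independent of $W_{s,\cdot}$, so we may condition on it and apply Proposition \ref{prop:energy} with $\lambda$ and with $-\lambda$. Using $e^{|a|}\leq e^a+e^{-a}$ and then Jensen's inequality, we obtain
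\begin{multline}\label{eq:Davie}
\int_K\E\Big[\exp\Big(\lambda\big|T^W_I[b](s',x+y)-T^W_I[b](s,x)\big|\Big)\Big]\dd x\\
\leq2c_1\E\Big[\exp\Big(\frac1{|I|}\int_I\frac{|h_t|^2}{8\delta^2}\dd t\Big)\Big]
\leq\frac{2c_1}{|I|}\int_I\E\Big[\exp\frac{|h_t|^2}{8\delta^2}\Big]\dd t.
\end{multline}
For $t\in I$, the vector $h_t$ has the law of $y+\sqrt{t(s'-s)}\,G$, where $G$ is a standard Gaussian vector. The norm of the latter is at most $\delta\max(1,|G|)$. Thus the last expectation is at most $\E[e^{(1+|G|^2)/8}]=e^{1/8}(4/3)^{d/2}$. The integrand defining $\Gamma_I$ is symmetric in $(z,z')$, so it remains to integrate \eqref{eq:Davie} over $0<s<s'\leq2$ and $y\in[-4,4]^d$.
\end{proof}

\subsection{On the modulus of continuity of the averaging operator}

For integers $n\geq1$ and $0\leq k\leq2^n-1$, we keep the notation $I_{nk}=[k2^{-n},(k+1)2^{-n}]$ and
\begin{align*}
\rho_{nk}(s,x;s',x')=T^W_{I_{nk}}[b](s',x')-T^W_{I_{nk}}[b](s,x)
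\end{align*}
of \cite{BDM}. A pair $z=(s,x)$, $z'=(s',x')$ is called \emph{admissible} if $z$ and $z'$ are distinct points of $]0,1]\times[-1,1]^d$ with $s\leq s'$.

\begin{theorem}\label{theo:main}
For every $b\in\mathcal B$ there is a random variable $C_0\geq1$, finite on an event $\Omega_0$ of probability one, such that on $\Omega_0$
\begin{equation}\label{eq:main}
|\rho_{nk}(s,x;s',x')|\leq\frac{C_02^{-n/2}}{\sqrt s}\Big[n+\log^+\frac1{\delta(z,z')}\Big]\delta(z,z')
\end{equation}
for all admissible pairs $(z,z')$, all $n\geq1$ and all $0\leq k\leq2^n-1$. Moreover, $\E[e^{\alpha C_0}]\leq c_2$ for some $\alpha>0$ that depends only on $d$.
\end{theorem}

\begin{remark}
The first assertion is \cite[Theorem 3.4]{BDM}. The maximum norm is used there, which only changes $C_0$ by a factor depending on $d$. The moment bound is not part of that statement, but a similar tail bound is implicit in the proof of \cite[Lemma 3.8]{BDM}. Its uniformity in $b$ is what allows us to pass from $\mathcal B_0$ to $\mathcal B$.
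\end{remark}

We also recover \cite[Corollaries 3.6 and 3.7]{BDM}.

\begin{corollary}\label{cor:main}
Let $b\in\mathcal B$. The following estimates hold on $\Omega_0$.
\begin{enumerate}
\item For every interval $I\subset[0,1]$ of positive length and every admissible pair, with $\delta=\delta(z,z')$,
\begin{align*}
\big|T^W_I[b](z')-T^W_I[b](z)\big|\leq\frac{c\,C_0\sqrt{|I|}}{\sqrt s}\Big[1+\log^+\frac1{\delta|I|}\Big]\delta.
\end{align*}
\item For all distinct $x,x'\in[-1,1]^d$, all $n\geq1$ and all $0\leq k,\ell\leq2^n-1$,
\begin{align*}
\Big|\int_{I_{n\ell}}\rho_{nk}(s,x;s,x')\dd s\Big|\leq2C_02^{-n}\Big[n+\log^+\frac1{|x'-x|}\Big]|x'-x|.
\end{align*}
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{theo:main} uses one deterministic lemma.

\begin{lemma}\label{lem:GRR}
There is $c_3\geq1$ such that, for every continuous $F:D\to\R$ and every admissible pair, with $\delta=\delta(z,z')$,
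\begin{align*}
\sqrt s\,|F(z')-F(z)|\leq c_3\Big[\log\Gamma(F)+\log^+\frac1\delta\Big]\delta.
\end{align*}
\end{lemma}

\begin{proof}
For $j\geq0$, let $r_j=2^{-j}(\delta\wedge1)$ and $Q_j=[0,r_j^2]\times[0,r_j]^d$. The boxes $A_j=z+Q_j$ and $A_j'=z'+Q_j$ lie in $D$ and have volume $r_j^{d+2}$. Write $F_A$ for the mean of $F$ over a box $A$. By continuity,
\begin{align}\label{eq:tele}
F(z')-F(z)=F_{A_0'}-F_{A_0}+\sum_{j\geq0}(F_{A_{j+1}'}-F_{A_j'})-\sum_{j\geq0}(F_{A_{j+1}}-F_{A_j}).
\end{align}
Let $(A,A')$ be $(A_j,A_{j+1})$ or $(A_j',A_{j+1}')$, or $(A_0,A_0')$ with $j=0$. Every point of $A\cup A'$ has first coordinate at least $s$, and any two such points are at distance at most $(\sqrt d+2)2^{-j}\delta$. By Jensen's inequality,
\begin{align*}
\exp\Big(\frac{\sqrt s\,|F_{A'}-F_A|}{(\sqrt d+2)2^{-j}\delta}\Big)\leq\frac{\Gamma(F)}{|A|\,|A'|}\leq\Gamma(F)\,r_{j+1}^{-2(d+2)}.
\end{align*}
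Taking logarithms, we get
\begin{align*}
\sqrt s\,|F_{A'}-F_A|\leq(\sqrt d+2)2^{-j}\delta\Big[\log\Gamma(F)+2(d+2)\Big(j+1+\log^+\frac1\delta\Big)\Big].
\end{align*}
Insert this into \eqref{eq:tele}, and use $\sum_j(j+1)2^{-j}<\infty$ and $\log\Gamma(F)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Put $\alpha=1/(12c_3)$. Let $\mathcal G$ be the set of those $b\in\mathcal B$ for which there is a random variable $C_0:\Omega\to[1,\infty]$ such that $\E[e^{\alpha C_0}]\leq c_2$ and \eqref{eq:main} holds for all $\omega\in\Omega$, all admissible pairs and all $n,k$. It suffices to prove that $\mathcal G=\mathcal B$, since we can then take $\Omega_0=\{C_0<\infty\}$.

\emph{Step 1: $\mathcal G$ contains $\mathcal B_0$.} For $b\in\mathcal B_0$, define
\begin{align*}
S=\sum_{n\geq1}4^{-n}\sum_{k=0}^{2^n-1}\Gamma_{I_{nk}}.
\end{align*}
The weights in this sum add up to one. Hence $S\geq e$, and $\E[S]\leq c_2$ by Proposition \ref{prop:Davie}. Furthermore,
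\begin{align*}
\log\Gamma_{I_{nk}}\leq\log S+n\log4\leq3n\log S.
\end{align*}
Lemma \ref{lem:GRR}, applied to the continuous function $F=2^{n/2}T^W_{I_{nk}}[b]/4$, now gives \eqref{eq:main} with $C_0=12c_3\log S$. Since $e^{\alpha C_0}=S$, we have $b\in\mathcal G$.

\emph{Step 2: $\mathcal G$ is closed under pointwise limits.} Let $b_j\in\mathcal G$, with random variables $C_0^{(j)}$, converge to $b$ at every point of $[0,1]\times\R^d$. By dominated convergence in $t$,
\begin{align*}
T^W_{I_{nk}}[b_j](s,x)\longrightarrow T^W_{I_{nk}}[b](s,x)
\end{align*}
for every $\omega$, $s$, $x$, $n$ and $k$, with no exceptional set. Thus $b$ satisfies \eqref{eq:main} with $C_0=\liminf_jC_0^{(j)}$, and $\E[e^{\alpha C_0}]\leq c_2$ by Fatou's lemma. Hence $b\in\mathcal G$.

Every continuous element of $\mathcal B$ is a pointwise limit of elements of $\mathcal B_0$, so it belongs to $\mathcal G$. Therefore (LH) applies to the class of functions $f:[0,1]\times\R^d\to\R$ such that $(-1)\vee(f\wedge1)\in\mathcal G$. This class contains every Borel function, which means that $\mathcal G=\mathcal B$.
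\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Let $m\geq1$ be the least integer with $2^{-m}\leq|I|$, so that $m\leq1+\log_2(1/|I|)$. Consider the maximal intervals $I_{nk}\subset I$ with $n\geq1$. They do not overlap, and they cover $I$ up to a null set. They all have $n\geq m$, and there are at most two of them for each $n$. Summing \eqref{eq:main} over these intervals gives
\begin{align*}
\big|T^W_I[b](z')-T^W_I[b](z)\big|\leq\frac{2C_0\delta}{\sqrt s}\sum_{n\geq m}2^{-n/2}\Big[n+\log^+\frac1\delta\Big].
\end{align*}
The sum is at most an absolute constant times $\sqrt{|I|}\,[1+\log(1/|I|)+\log^+(1/\delta)]$. The claim follows because $\delta\leq2\sqrt d+1$ and
\begin{align*}
\log\frac1{|I|}+\log^+\frac1\delta=\log\frac1{\delta|I|}+\log^+\delta.
\end{align*}

(2) Take $s'=s$ in \eqref{eq:main} and use $\int_{I_{n\ell}}s^{-1/2}\dd s\leq2\cdot2^{-n/2}$.
\end{proof}

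\end{document}
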